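\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{example}{Example}
\newcommand{\etal}{\emph{et al.}}

\title{Dominant Resource Fairness with a Head Start:\\ Optimal Proportionality for Meta-Types and Arbitrary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study multi-resource allocation with Leontief utilities in which each requirement of an agent can be met from a group of interchangeable resource types. Yin, Wang, Zhang and Kroer gave a mechanism, DRF-MT, that is Pareto optimal, weighted envy-free and strategy-proof, and has a sharing incentive property. They proved proportionality only under an extra assumption and left arbitrary group structures open. We address both questions. Let $\rho_l$ be the share of meta-type $l$ held by its scarcest type, with $\rho_1\le\rho_2\le\cdots$. DRF-MT may give an agent only a $\rho_1$ fraction of her proportional utility. We give a group strategy-proof mechanism that keeps all four properties of DRF-MT and always delivers a $\rho_2$ fraction. We show that no Pareto optimal, strategy-proof mechanism guarantees more for all weights. For arbitrary groups, we obtain Pareto optimality, envy-freeness and group strategy-proofness, together with a fraction of the proportional utility equal to the combined share of the two scarcest types. This fraction is also optimal, and sharing incentive is unattainable in that setting.
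\end{abstract}

\section{Introduction}

A hospital needs staff and equipment in fixed proportions, and can only use staff who live close enough. A computing job needs processors and memory in fixed proportions, and may only run on certain processor models. Yin \etal~\cite{yin} model such problems by dividing resource \emph{types} into \emph{meta-types} and letting each agent name the \emph{group} of types that she accepts in each meta-type. Their mechanism, DRF-MT, is Pareto optimal, weighted envy-free and strategy-proof. It satisfies sharing incentive when weights equal the agents' accessible contributions.

Two difficulties remain. First, an agent can be far worse off under DRF-MT than if every type were simply divided according to the weights. That is, DRF-MT is not proportional, and \cite{yin} recovers proportionality only under a condition on the reported demands. Second, the groups must follow the meta-type structure. Yin \etal\ leave arbitrary groups as an open question, noting that an agent could then misreport substitutes as complements and that dominant resources are no longer clearly defined.

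In this paper we give one mechanism for both settings and prove that its proportionality guarantee is the best possible, for every supply vector (Theorem~\ref{thm:main}). In the model of \cite{yin}, the guarantee is governed by the \emph{second} most unevenly divided meta-type, whereas DRF-MT is limited by the first. The improvement can be arbitrarily large. In particular, full proportionality is compatible with Pareto optimality and strategy-proofness for all weights exactly when at most one meta-type contains several types. For arbitrary groups, three of the four properties of DRF-MT survive, and we prove that the fourth cannot be added.

\section{Related Work}

Ghodsi \etal~\cite{drf} introduced Dominant Resource Fairness (DRF). Parkes \etal~\cite{parkes} allowed weights and zero demands, and proved group strategy-proofness. These papers cover the case in which every meta-type is a single type. The opposite case, with one meta-type and one group per agent, is allocation under dichotomous preferences, where max-min fairness is well understood \cite{bm,choosy}. The closest work to ours is \cite{yin}, which combines the two cases. Wang \etal~\cite{tsf} treat placement constraints in a different model, where a task takes all its resources from one machine.

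Our mechanism uses progressive filling, and several of its ingredients are known. Li and Xue~\cite{lixue}, following Nicol\`o~\cite{nicolo}, showed that many ways of measuring Leontief bundles lead to efficient, envy-free and group strategy-proof egalitarian rules. Moulin~\cite{moulin} proved group strategy-proofness of leximin rules over convex feasible sets, and our incentive proof is in this tradition. Measuring a bundle by its total size is the asset fairness of \cite{drf}. We ration a single congested type by a weighted form of Sprumont's uniform rule \cite{sprumont}. What we add is a filling schedule with the optimal guarantee, including a step that depends on the reports and needs its own incentive argument, and the matching impossibility results.

Bei \etal~\cite{bei} and Lou and Luo~\cite{lou} also give agents a baseline before filling. They do so in the classical DRF model, where proportionality is attainable, with the aim of improving social welfare. Li \etal~\cite{lps} prove a factor $1/2$ for sharing incentive in a multi-round model, optimal among maximin fair mechanisms. Our upper bounds apply to all Pareto optimal, strategy-proof mechanisms.

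\section{Problem Formulation}

There is a set $N$ of $n$ agents and a set $R$ of divisible resource types, partitioned into meta-types $\Omega_1,\dots,\Omega_L$. Type $r$ has supply $S_r>0$. For a vector $x$ we write $x(Q)=\sum_{r\in Q}x_r$, and we normalize $S(\Omega_l)=1$. Agent $i$ has public weights $w_{il}>0$, with $\sum_i w_{il}\le1$ for every $l$. Our impossibility results use weights that sum to exactly $1$.

Agent $i$ reports a nonempty family $G_i$ of nonempty \emph{groups}, each contained in a meta-type, and a demand $d_{ig}>0$ for each $g\in G_i$. We write a report as $(g:d_g,\ g':d_{g'},\dots)$. We consider two domains.
\begin{itemize}
\item In the \emph{single-group domain}, each agent has at most one group in each meta-type. This is the model of \cite{yin}.
\item In the \emph{arbitrary-group domain}, an agent may have any number of groups in each meta-type, and they may overlap. With $L=1$, any subset of $R$ can be a group and each agent has one weight. This is the setting of the open question in \cite{yin}.
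\end{itemize}

A bundle is \emph{exact} for agent $i$ and utility $z$ if it equals $\sum_{g\in G_i}y^g$, where $y^g\ge0$ is supported on $g$ and $y^g(g)=zd_{ig}$. The utility $u_i(x)$ is the largest $z$ for which $x$ contains such a bundle. For disjoint groups, this is the Leontief utility $\min_g x(g)/d_{ig}$ of \cite{yin}. For overlapping groups, it says that a unit of resource serves only one requirement; see Section~\ref{sec:arbitrary} for the alternative.

Throughout, $Q$ denotes a subset of one meta-type. Define
\[
D_i(Q)=\sum_{g\in G_i:\,g\subseteq Q}d_{ig},\qquad \mu_i=\min_l\frac{w_{il}}{D_i(\Omega_l)}.
\]
Terms with a zero denominator are always omitted from minima. Agent $i$ \emph{depends on} $Q$ if $D_i(Q)>0$. Every bundle $x$ satisfies
\begin{equation}\label{eq:basic}
u_i(x)\,D_i(Q)\le x(Q).
\end{equation}
A bundle that is exact for $z$ has $x(\Omega_l)=zD_i(\Omega_l)$ for every $l$, and hence has utility exactly $z$.

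An \emph{allocation} is a list of bundles with $\sum_i x_i\le S$. A vector $z\ge0$ is \emph{feasible} if some allocation gives each agent $i$ utility at least $z_i$. We use the supply--demand theorem for bipartite networks \cite{gale} in the following form.

\begin{fact}\label{fact:hall}
A vector $z\ge0$ is feasible if and only if $\sum_i z_iD_i(Q)\le S(Q)$ for every $Q$.
\end{fact}

We call $Q$ \emph{tight} at $z$ if equality holds. By \eqref{eq:basic}, if $Q$ is tight at $z$, then every allocation with utilities $z$ has $x_i(Q)=z_iD_i(Q)$ for all $i$.

Let $\rho_l=\min_{r\in\Omega_l}S_r$, and number the meta-types so that $\rho_1\le\dots\le\rho_L$. Put $\rho_2=1$ if $L=1$. Let $\sigma$ be the sum of the two smallest supplies in $\Omega_1$, with $\sigma=1$ if $|\Omega_1|=1$. The constant that governs this paper is
\begin{equation}\label{eq:alpha}
\alpha=\begin{cases}\rho_2&\text{in the single-group domain},\\ \min\{\rho_2,\sigma\}&\text{in the arbitrary-group domain}.\end{cases}
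\end{equation}

\subsection{Desirable Properties}

A mechanism knows the supplies and weights, and maps reports deterministically to an allocation $x$.

\paragraph{Pareto optimality.} No other allocation helps some agent without hurting another.

\paragraph{Weighted envy-freeness.} For all $i,j$ we have $u_i(\tilde x)\le u_i(x_i)$, where $\tilde x_r=x_{jr}w_{il}/w_{jl}$ for $r\in\Omega_l$.

\paragraph{Group strategy-proofness.} No nonempty coalition can misreport its groups and demands so that every member's true utility strictly increases. \emph{Strategy-proofness} is the same requirement for single agents.

\paragraph{Sharing incentive.} Suppose that the supply is contributed by the agents. Each agent should do at least as well as she would with her own contribution. In the single-group domain we follow \cite{yin} and fix $w_{il}$ in advance as the amount of meta-type $l$ that $i$ contributes and can access. Her stand-alone utility is then $\mu_i$.

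\paragraph{Proportionality.} Let $p_i$ be the utility to $i$ of the bundle containing $w_{il}S_r$ of every type $r\in\Omega_l$, for every $l$. By \eqref{eq:basic}, $p_i\le\mu_i$. A mechanism is \emph{$\beta$-proportional} if $u_i(x_i)\ge\beta p_i$ for all agents and all reports. It is \emph{proportional} if this holds with $\beta=1$.

\begin{example}\label{ex}
Let $L\ge2$, let all weights be $1/n$, and let $a\in\Omega_1$ have supply $\rho_1$. Agents $1,\dots,n-1$ report $(\{a\}:1)$, and agent $n$ reports $(\{a\}:\rho_1,\ \Omega_2:1)$. Then $p_n=1/n$. DRF-MT raises all utilities equally until $a$ runs out, so agent $n$ receives the fraction $n\rho_1/(n-1+\rho_1)$ of $p_n$. This tends to $\rho_1$ as $n$ grows.

For instance, suppose that ten hospitals share doctors and one kind of ventilator, and that $a$ consists of the $1\%$ of doctors who live in their district. The last hospital gets about $1.1\%$ of its proportional utility. Here $\rho_2=1$, so the mechanism below gives every hospital its full proportional utility.
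\end{example}

\section{Dominant Resource Fairness with a Head Start}

DRF-MT raises a clock $t$, gives each remaining agent utility $t\mu_i$, and eliminates agents as they become blocked. In Example~\ref{ex}, this holds back agent $n$ in $\Omega_2$ even though nobody competes with her there. Our mechanism, \emph{DRF-HS}, instead offers everyone a head start of $\alpha\mu_i$. These offers may be jointly infeasible, but only inside one \emph{critical set} $C$, which we ration.

In the single-group domain, $C=\Omega_1$. In the arbitrary-group domain, call a type $r\in\Omega_1$ \emph{congested} if $\sum_i\alpha\mu_iD_i(\{r\})>S_r$. We let $C$ be the set of congested types.

\begin{claim}\label{claim:safe}
In the arbitrary-group domain, $|C|\le1$. In both domains, if $z_i\le\alpha\mu_i$ for all $i$, then $\sum_i z_iD_i(Q)\le S(Q)$ for every $Q\not\subseteq C$.
\end{claim}

\begin{proof}
For every $l$ we have $\sum_i\alpha\mu_iD_i(\Omega_l)\le\alpha\sum_iw_{il}\le\alpha$. Two congested types would make this sum, for $l=1$, exceed $\sigma\ge\alpha$. This proves the first assertion.

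Let $Q\not\subseteq C$. If $Q\subseteq\Omega_l$ with $l\ge2$, then $S(Q)\ge\rho_2\ge\alpha$. The case $Q\subseteq\Omega_1$ occurs only in the arbitrary-group domain. There, either $|Q|\ge2$ and $S(Q)\ge\sigma\ge\alpha$, or $Q$ is a single type that is not congested.
\end{proof}

The \emph{target} of agent $i$ at time $t\ge0$ is
\begin{equation}\label{eq:target}
v_i(t)=\min\left\{\max\{t,\alpha\}\,\mu_i,\ \frac{t\,w_{i1}}{D_i(C)}\right\}.
\end{equation}
It is continuous and nondecreasing. For $t\ge\alpha$ it equals $t\mu_i$, whatever $C$ is, because $D_i(C)\le D_i(\Omega_1)$. A set $Q$ is \emph{watched} at time $t$ if $Q\subseteq C$ or $t\ge\alpha$.

\begin{algorithm}[ht]
Compute $\alpha$ and $C$, and make all agents active\;
Raise $t$ continuously from $0$, keeping $z_i=v_i(t)$ for every active agent $i$\;
Whenever a watched set $Q$ is tight at $z$, eliminate every active agent $i$ who depends on $Q$: fix $z_i$, and record $\tau_i=t$ and $Q_i=Q$\;
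When no agent is active, output an allocation of bundles that are exact for $z$\;
\caption{Dominant Resource Fairness with a Head Start (DRF-HS)}
\label{alg}
\end{algorithm}

The vector $z$ stays feasible. Indeed, the constraints for $Q\subseteq C$ hold at time $0$, and the others hold up to time $\alpha$ by Claim~\ref{claim:safe}. Once a watched constraint is tight, its left side stops changing. Every agent is eventually eliminated, since the targets are unbounded. The next fact follows directly from the elimination rule.

\begin{fact}\label{fact:cert}
At termination, $z_i=v_i(\tau_i)$, the set $Q_i$ is tight, and $i$ depends on $Q_i$. Every agent $j$ who depends on $Q_i$ has $\tau_j\le\tau_i$. If $\tau_i<\alpha$, then $Q_i\subseteq C$.
\end{fact}

Our main result is as follows.

\begin{theorem}\label{thm:main}
Fix any meta-types and supplies, fix either domain, and let $\alpha$ be given by \eqref{eq:alpha}.
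\begin{enumerate}
\item[(a)] For every $n$ and all weights, DRF-HS is Pareto optimal, weighted envy-free, group strategy-proof and $\alpha$-proportional. It runs in polynomial time. In the single-group domain it also satisfies sharing incentive.
\item[(b)] For every $n\ge3$ and every $\beta\in(\alpha,1]$, there are weights for which no mechanism is Pareto optimal, strategy-proof and $\beta$-proportional.
\end{enumerate}
\end{theorem}

Part (b) is proved in Section~\ref{sec:limits}. Part (a) consists of the next four lemmas, whose proofs are in the Appendix.

\begin{lemma}\label{lem:po}
DRF-HS is Pareto optimal and weighted envy-free.
\end{lemma}

\begin{lemma}\label{lem:gsp}
DRF-HS is group strategy-proof.
\end{lemma}

\begin{lemma}\label{lem:prop}
The final utilities satisfy $z_i\ge\min\{p_i,\alpha\mu_i\}\ge\alpha p_i$. Moreover, $z\ge v(t)$ whenever $v(t)$ is feasible. In particular, DRF-HS satisfies sharing incentive in the single-group domain.
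\end{lemma}

\begin{lemma}\label{lem:time}
On rational inputs, DRF-HS can be implemented with $O(n^2)$ linear programs of polynomial size.
\end{lemma}

\subsection{Connection to DRF-MT}

In the single-group domain, DRF-MT is Algorithm~\ref{alg} with $\alpha$ replaced by $0$. Theorem~\ref{thm:main}(a) retains the four properties proved in Lemmas 1--4 of \cite{yin}. By Example~\ref{ex}, the proportionality guarantee of DRF-MT is at most $\rho_1$ when $L\ge2$, and $\rho_2/\rho_1$ can be arbitrarily large.

The conditional proportionality result of \cite{yin} is retained as well. By Fact~\ref{fact:hall}, their Assumption~1 says that $\hat y\mu$ is feasible, where $\hat y=\max_ip_i/\mu_i$. If $\hat y\ge\alpha$, Lemma~\ref{lem:prop} gives $z\ge v(\hat y)=\hat y\mu\ge p$. If $\hat y<\alpha$, it gives $z_i\ge\min\{p_i,\alpha\mu_i\}=p_i$.

\subsection{Arbitrary Group Structure}\label{sec:arbitrary}

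Take $L=1$ in the arbitrary-group domain. Theorem~\ref{thm:main} gives a Pareto optimal, envy-free and group strategy-proof mechanism with no restriction on the groups. Its guarantee $\sigma$ is optimal, and equals $2/m$ for $m\ge2$ types of equal supply. No dominant resource is needed: all exact bundles for a given agent and utility have the same total size.

Sharing incentive cannot be added. This remains so when all contributions are equal and known to be fully accessible, so no choice of weights based on accessible contributions can help.

\begin{proposition}\label{prop:si}
There is an instance with four types and three agents, each contributing one third of every type, in which no mechanism satisfies Pareto optimality, strategy-proofness and sharing incentive. This holds even if every agent's groups are required to partition $R$.
\end{proposition}

One could instead apply the formula $\min_gx(g)/d_{ig}$ to overlapping groups, so that one unit counts toward several requirements at once. Such utilities can simulate linear ones, for which Schummer~\cite{schummer} showed that efficiency and strategy-proofness lead to dictatorship with two agents. A finite version of that phenomenon rules out this reading.

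\begin{proposition}\label{prop:double}
If utilities are $\min_gx(g)/d_{ig}$ for arbitrary overlapping groups, then no mechanism for two equally weighted agents and six types of equal supply is Pareto optimal, strategy-proof and envy-free.
\end{proposition}

Both propositions are proved in the Appendix.

\section{Limits on Proportionality}\label{sec:limits}

The obstruction comes from an agent who pretends to be flexible. Proportionality promises her more, and Pareto optimality can then force the mechanism to keep that promise using the type she really wants.

We use types $a_1,a_2$ and nonempty sets $B_1,B_2$, chosen in one of two ways.
\begin{enumerate}
\item[(I)] If $\rho_2<1$, let $a_k$ be a scarcest type of $\Omega_k$ and let $B_k=\Omega_k\setminus\{a_k\}$, for $k=1,2$.
\item[(II)] If $\sigma<1$, let $a_1,a_2$ be the two scarcest types of $\Omega_1$, with $S_{a_1}\le S_{a_2}$, and let $B_1=B_2=\Omega_1\setminus\{a_1,a_2\}$.
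\end{enumerate}
Put $E_k=\{a_k\}\cup B_k$. A \emph{sink} is an agent who reports $(B_1:S(B_1),\ B_2:S(B_2))$ in setting (I), or $(B_1:S(B_1))$ in setting (II). All reports used in setting (I) lie in the single-group domain. In both settings, each agent's groups are disjoint.

A mechanism may hand out useless resources. To \emph{trim} an allocation is to replace each bundle by an exact sub-bundle with the same reported utility. Trimming preserves Pareto optimality, and any true utility computed from a trimmed bundle is a lower bound for the actual one.

\begin{claim}\label{claim:swap}
Fix $k\in\{1,2\}$. Suppose that there is at least one sink, and that all groups of the other agents are among $\{a_1\}$, $\{a_2\}$ and $E_k$. In a trimmed Pareto optimal allocation, either $a_k$ is exhausted or only sinks hold any of $B_k$.
\end{claim}

\begin{proof}
Otherwise, some agent uses $B_k$ for her group $E_k$ while some of $a_k$ is free. Replacing a little of the former by the latter preserves her utility and frees some of $B_k$. In setting (I), the sinks' total utility is less than $1$, since they do not hold all of $B_k$. So some of $B_{3-k}$, which only sinks use, is free as well. In either setting a sink can now be made better off, a contradiction.
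\end{proof}

For $\beta\in(0,1]$ and $Q\subseteq\Omega_l$, write $e_i(Q)=\beta w_{il}S(Q)$.

\begin{lemma}\label{lem:obstruction}
Let $n\ge3$. In either setting, no mechanism is Pareto optimal, strategy-proof and $\beta$-proportional if
\begin{equation}\label{eq:obstruction}
e_1(E_1)+e_2(\{a_1\})>S_{a_1}\quad\text{and}\quad e_2(E_2)+e_1(\{a_2\})>S_{a_2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $h_1=e_1(\{a_2\})$, $h_2=e_2(\{a_1\})$, $H_1=e_1(E_1)$ and $H_2=\min\{e_2(E_2),S_{a_2}\}$. These numbers are positive, and
\[
H_1+h_2>S_{a_1},\qquad H_2+h_1>S_{a_2}.
\]
Let the true demands be $(\{a_1\}:1)$ for agent 1 and $(\{a_1\}:h_2,\ \{a_2\}:H_2)$ for agent 2. All other agents are sinks. Suppose that such a mechanism exists, and trim its outputs.

First let agent 2 report $(\{a_1\}:h_2,\ E_2:H_2)$. By $\beta$-proportionality her reported utility is at least $1$, so she holds at least $h_2$ of $a_1$. Nobody else uses $a_2$. By Claim~\ref{claim:swap}, she either holds all of $a_2$ or meets her demand for $E_2$ from $a_2$ alone. In both cases she holds at least $H_2$ of $a_2$, so her true utility is at least $1$. By strategy-proofness, she also gets utility at least $1$ at the truthful profile. Hence agent 1 gets at most $S_{a_1}-h_2$ there.

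Now let agent 1 report $(E_1:H_1,\ \{a_2\}:h_1)$, with everyone else truthful. Her reported utility is at least $1$, so she holds at least $h_1$ of $a_2$. Agent 2 therefore has utility at most $(S_{a_2}-h_1)/H_2<1$, and holds less than $h_2$ of $a_1$. By Claim~\ref{claim:swap}, agent 1 holds either all the rest of $a_1$ or at least $H_1$ of it. Both amounts exceed $S_{a_1}-h_2$, so she gains by misreporting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
If $\beta>\rho_2$, use setting (I), which is available in both domains. Choose $w_{11}=w_{22}<1$ with $\beta w_{11}>\rho_2$, and divide the remaining weight among the other agents. Then $e_k(E_k)=\beta w_{kk}>\rho_2\ge S_{a_k}$ for $k=1,2$, so \eqref{eq:obstruction} holds.

Otherwise we are in the arbitrary-group domain with $\beta>\sigma$, and we use setting (II). Choose $\theta<1$ with $\beta\theta>\sigma$. Set $w_{k1}=\theta S_{a_k}/\sigma$ for $k=1,2$, and let the sinks share the remaining weight $1-\theta$. Then
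\[
e_1(E_1)+e_2(\{a_1\})=\frac{\beta\theta}{\sigma}\bigl(S_{a_1}(1-S_{a_2})+S_{a_2}S_{a_1}\bigr)=\frac{\beta\theta}{\sigma}S_{a_1}>S_{a_1}.
\]
The second inequality of \eqref{eq:obstruction} is symmetric.
\end{proof}

\subsection{Equal Weights}

The proof above uses unequal weights. With equal weights, the optimal guarantee is still $\alpha$ up to a factor of three, and the boundary for full proportionality in the single-group domain is the same for mechanisms with the properties of DRF-HS.

\begin{proposition}\label{prop:equal}
Suppose that all weights equal $1/n$.
\begin{enumerate}
\item[(a)] In either domain, for $n=3$ and $\beta\in(3\alpha,1]$, no mechanism is Pareto optimal, strategy-proof and $\beta$-proportional.
\item[(b)] In the single-group domain, Pareto optimal, envy-free, group strategy-proof and proportional mechanisms exist for all $n$ if and only if at most one meta-type contains more than one type.
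\end{enumerate}
\end{proposition}

Thus no constant fraction of the proportional utility can be guaranteed independently of the supplies, even for three equally weighted agents. We have not determined the exact constant for equal weights, and our upper bounds on proportionality do not cover $n=2$. We leave both questions open.

\begin{thebibliography}{99}
\bibitem{bei} X.~Bei, Z.~Li and J.~Luo. Fair and efficient multi-resource allocation for cloud computing. In \emph{WINE}, 2022.
\bibitem{bm} A.~Bogomolnaia and H.~Moulin. Random matching under dichotomous preferences. \emph{Econometrica}, 72, 2004.
\bibitem{gale} D.~Gale. A theorem on flows in networks. \emph{Pacific Journal of Mathematics}, 7, 1957.
\bibitem{drf} A.~Ghodsi, M.~Zaharia, B.~Hindman, A.~Konwinski, S.~Shenker and I.~Stoica. Dominant resource fairness: Fair allocation of multiple resource types. In \emph{NSDI}, 2011.
\bibitem{choosy} A.~Ghodsi, M.~Zaharia, S.~Shenker and I.~Stoica. Choosy: Max-min fair sharing for datacenter jobs with constraints. In \emph{EuroSys}, 2013.
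\bibitem{lps} F.~Li, C.~G.~Plaxton and V.~B.~Sinha. Egalitarian resource sharing over multiple rounds. arXiv:2106.02688, 2021.
\bibitem{lixue} J.~Li and J.~Xue. Egalitarian division under Leontief preferences. \emph{Economic Theory}, 54:597--622, 2013.
\bibitem{lou} Y.~Lou and J.~Luo. The price of strategyproofness in fair multi-resource allocation for cloud computing. arXiv:2609.38034, 2026.
\bibitem{moulin} H.~Moulin. One-dimensional mechanism design. \emph{Theoretical Economics}, 12:587--619, 2017.
\bibitem{nicolo} A.~Nicol\`o. Efficiency and truthfulness with Leontief preferences. A note on two-agent, two-good economies. \emph{Review of Economic Design}, 8:373--382, 2004.
\bibitem{parkes} D.~C.~Parkes, A.~D.~Procaccia and N.~Shah. Beyond dominant resource fairness: Extensions, limitations, and indivisibilities. \emph{ACM Transactions on Economics and Computation}, 3, 2015.
\bibitem{schummer} J.~Schummer. Strategy-proofness versus efficiency on restricted domains of exchange economies. \emph{Social Choice and Welfare}, 14, 1997.
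\bibitem{sprumont} Y.~Sprumont. The division problem with single-peaked preferences: A characterization of the uniform allocation rule. \emph{Econometrica}, 59, 1991.
\bibitem{tsf} W.~Wang, B.~Li, B.~Liang and J.~Li. Multi-resource fair sharing for datacenter jobs with placement constraints. In \emph{SC}, 2016.
\bibitem{yin} S.~Yin, S.~Wang, L.~Zhang and C.~Kroer. Dominant resource fairness with meta-types. In \emph{IJCAI}, pages 486--492, 2021. arXiv:2007.11961.
\end{thebibliography}

\appendix

\section{Missing Proofs of Results}

The following bound is used for both envy-freeness and incentives.

\begin{claim}\label{claim:cap}
Let $x_j$ be the bundle of agent $j$ in a run with critical set $C$. For an agent $i$, possibly equal to $j$, let $\tilde x_r=x_{jr}w_{il}/w_{jl}$ for $r\in\Omega_l$. Let $u_i$ be the utility of any report in the domain, not necessarily the one submitted, and define $v_i$ by \eqref{eq:target} from that report and $C$. Then $u_i(\tilde x)\le v_i(\tau_j)$.
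\end{claim}

\begin{proof}
Since $x_j$ is exact, $x_j(\Omega_l)=z_jD_j(\Omega_l)\le\max\{\tau_j,\alpha\}w_{jl}$ for every $l$. Rescaling and applying \eqref{eq:basic} gives $u_i(\tilde x)\le\max\{\tau_j,\alpha\}\mu_i$. This suffices if $\tau_j\ge\alpha$.

If $\tau_j<\alpha$, then $x_j(C)=z_jD_j(C)$. For $C=\Omega_1$ this is exactness. In the arbitrary-group domain it holds because $C=Q_j$ is tight, by Fact~\ref{fact:cert} and $|C|\le1$. Hence $x_j(C)\le\tau_jw_{j1}$, and $\tilde x(C)\le\tau_jw_{i1}$. Now \eqref{eq:basic} bounds $u_i(\tilde x)$ by the second term of \eqref{eq:target} as well.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:po}}

\begin{proof}
A utility vector that is at least $z$, and strictly larger for agent $i$, violates the tight constraint $Q_i$. This proves Pareto optimality.

For envy-freeness, let $\tilde x$ be the bundle of $j$ rescaled to the weights of $i$. If $\tau_j\le\tau_i$, Claim~\ref{claim:cap} gives $u_i(\tilde x)\le v_i(\tau_j)\le z_i$. If $\tau_j>\tau_i$, then $j$ does not depend on $Q_i$. Since $Q_i$ is tight, $x_j(Q_i)=0$. Since $i$ depends on $Q_i$, \eqref{eq:basic} gives $u_i(\tilde x)=0$.
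\end{proof}

\subsection{Proof of Lemma~\ref{lem:gsp}}

\begin{proof}
Suppose that every member of a nonempty coalition $K$ strictly gains from a joint misreport. Unprimed symbols refer to the truthful run, and primed symbols to the other run. Let $\hat z_i=u_i(x_i')$ be the true utilities after the misreport. Then $\hat z$ is feasible for the true demands, and $\hat z_i=z_i'$ for $i\notin K$.

\smallskip\noindent\emph{Case 1: $C=C'$, or one of these sets is empty.}
Define $v_i$ from the true demands and the critical set $C\cup C'$. A run with an empty critical set eliminates nobody before time $\alpha$, and from that time on the targets do not depend on the critical set. So Fact~\ref{fact:cert} and Claim~\ref{claim:cap} give, for every $i$,
\[
z_i=v_i(\tau_i),\qquad \hat z_i\le v_i(\tau_i'),
\]
with equality in the second relation when $i\notin K$.

Call $i$ a \emph{winner} if $\hat z_i>z_i$. All members of $K$ are winners. Choose a winner $i$ with the smallest $\tau_i'$. Since $v_i$ is nondecreasing, $\tau_i<\tau_i'$. The set $Q_i$ is tight at $z$ and $\hat z$ is feasible, so some agent $j$ who depends on $Q_i$ has $\hat z_j<z_j$. Then $j\notin K$, and
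\[
\tau_j'<\tau_j\le\tau_i<\tau_i'.
\]
Consider an agent $k$ with $D_k'(Q_j')>0$. She has $\tau_k'\le\tau_j'<\tau_i'$, so she is not a winner. Thus she is truthful and $z_k'\le z_k$. This inequality is strict for $k=j$. Therefore
\[
S(Q_j')=\sum_kz_k'D_k'(Q_j')<\sum_kz_kD_k(Q_j'),
\]
which contradicts the feasibility of $z$.

\smallskip\noindent\emph{Case 2: $C=\{r\}$ and $C'=\{r'\}$ with $r\ne r'$, in the arbitrary-group domain.}
Since $r$ is congested, the truthful run cannot reach the vector $\alpha\mu$. So $\{r\}$ becomes tight before time $\alpha$. Consequently $\sum_kz_kD_k(\{r\})=S_r$, and $z_k\le\alpha\mu_k$ for every $k$ who depends on $\{r\}$. In the same way, $z_k'\le\alpha\mu_k'$ whenever $D_k'(\{r'\})>0$. Define
\[
b_k=\alpha w_{k1}-\alpha\mu_k'D_k'(\{r'\})\ \ge\ \alpha\mu_k'\bigl(D_k'(\Omega_1)-D_k'(\{r'\})\bigr)\ \ge\ 0.
\]
Because $r'$ is congested in the second run,
\[
\sum_kb_k<\alpha-S_{r'}\le\sigma-S_{r'}\le S_r.
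\]
We obtain a contradiction by showing that $b_k\ge z_kD_k(\{r\})$ for every $k$. This is clear if $D_k(\{r\})=0$. Otherwise $z_k\le\alpha\mu_k$, and there are three possibilities.
\begin{itemize}
\item If $D_k'(\{r'\})=0$, then $b_k=\alpha w_{k1}\ge\alpha\mu_kD_k(\{r\})\ge z_kD_k(\{r\})$.
\item If $k\notin K$, then $b_k\ge\alpha\mu_k\bigl(D_k(\Omega_1)-D_k(\{r'\})\bigr)\ge z_kD_k(\{r\})$.
\item If $k\in K$ and $D_k'(\{r'\})>0$, then $z_k'\le\alpha\mu_k'$. Her bundle $x_k'$ contains $z_k'D_k'(\Omega_1)$ of $\Omega_1$, of which at least $z_k'D_k'(\{r'\})$ is of type $r'$. So $x_{kr}'\le b_k$. On the other hand, \eqref{eq:basic} gives $x_{kr}'\ge\hat z_kD_k(\{r\})\ge z_kD_k(\{r\})$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Lemma~\ref{lem:prop}}

\begin{proof}
If $\tau_i\ge\alpha$, then $z_i\ge\alpha\mu_i$. Suppose that $\tau_i<\alpha$, so that $Q_i\subseteq C$. Every agent $j$ who depends on $Q_i$ satisfies
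\[
z_jD_j(Q_i)\le z_jD_j(C)\le\tau_jw_{j1}\le\tau_iw_{j1}.
\]
Summing over these agents gives $S(Q_i)\le\tau_i$. Also $D_i(Q_i)=D_i(C)$: in the single-group domain $i$ has only one group in $\Omega_1$, and in the other domain $Q_i=C$. By \eqref{eq:basic},
\[
p_i\le\frac{w_{i1}S(Q_i)}{D_i(Q_i)}\le\frac{\tau_iw_{i1}}{D_i(C)}.
\]
Hence $z_i=v_i(\tau_i)\ge\min\{\alpha\mu_i,p_i\}$. This is at least $\alpha p_i$, since $p_i\le\mu_i$ and $\alpha\le1$.

Now let $v(t)$ be feasible. If $\tau_i\ge t$, then $z_i\ge v_i(t)$. If $\tau_i<t$, every $j$ who depends on $Q_i$ has $z_j\le v_j(t)$, so
\[
S(Q_i)=\sum_jz_jD_j(Q_i)\le\sum_jv_j(t)D_j(Q_i)\le S(Q_i).
\]
Equality holds term by term, and so $z_i=v_i(t)$.

Finally, suppose that the weights are the accessible contributions. Then $v(1)=\mu$ is the vector of stand-alone utilities. It is feasible because each agent can keep her own contribution. Thus $z\ge\mu$.
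\end{proof}

\subsection{Proof of Lemma~\ref{lem:time}}

\begin{proof}
Feasibility of $z$ is a transportation problem with variables $y^g_{ir}$. Before time $\alpha$ we include only the groups contained in $C$, and from time $\alpha$ on we include all groups. By Fact~\ref{fact:hall}, agent $i$ depends on a tight watched set exactly when $z_i$ alone cannot be increased in this problem. So $n$ linear programs identify all agents to be eliminated at a given time. The sets $Q_i$ are needed only in the analysis.

The targets are piecewise linear, with breakpoints only at $\alpha$ and at the numbers $\alpha\mu_iD_i(C)/w_{i1}$. We run the elimination test at time $0$ and then repeat the following step. One linear program finds the largest feasible time up to the next breakpoint, if there is one, and we run the test at that time. No elimination is skipped. Indeed, on a linear piece the left side of a constraint is either constant, in which case any tightness was detected at the start, or strictly increasing. Each step reaches a breakpoint or eliminates an agent, so there are $O(n)$ steps and $O(n^2)$ programs.

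Each elimination time is either $0$, a breakpoint, or the solution of one tight constraint given the earlier elimination times. These times therefore solve a triangular linear system with at most $n$ unknowns and coefficients of polynomial bit length. Hence they have polynomial bit length too.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:si}}

\begin{proof}
Before normalization, let types $a,b,c,f$ have supplies $3,3,6,6$. Each agent contributes $(1,1,2,2)$. Consider the reports
\begin{align*}
P_1&=(\{a\}:3,\ \{b,c,f\}:1), & P_1'&=(\{a,c\}:3,\ \{b\}:1,\ \{f\}:1),\\
P_2&=(\{a\}:1,\ \{b\}:3,\ \{c,f\}:1), & P_2'&=(\{a\}:1,\ \{b,c\}:3,\ \{f\}:1),\\
P_3&=(\{c\}:6,\ \{a,b,f\}:1).
\end{align*}
Each report partitions $R$. The primed reports have stand-alone utility $1$. No allocation gives an unprimed report utility above $1$, or a primed report utility above $3$.

Suppose that the mechanism exists, and consider a profile with one primed report. Trim the outcome, and then serve every group that contains $f$ from $f$ alone. This uses at most $5<6$ units of $f$. We obtain a Pareto optimal allocation $y$ in which nobody holds more of $a$, $b$ or $c$ than in the actual outcome. In $y$, agent 3 would gain from any free amount of $c$.

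At $(P_1,P_2',P_3)$, agent 2 has reported utility at least $1$, so her actual bundle contains a unit of $a$ and a unit of $f$. In $y$ she is the only user of $b$. If she held less than $3$ units of $b$, she would hold some $c$, and exchanging it for free $b$ would allow agent 3 to gain. So she holds $3$ units of $b$, and her actual bundle is worth $1$ under $P_2$. By strategy-proofness, she has utility at least $1$ at $(P_1,P_2,P_3)$. There, agent 1 has at most $2$ units of $a$, and hence utility at most $2/3$.

At $(P_1',P_2,P_3)$, agent 1 has reported utility at least $1$, so her actual bundle contains a unit of $b$ and a unit of $f$. Agent 2 then has utility at most $2/3$, and holds at most $2/3$ of a unit of $a$ in $y$. By the same exchange argument, either agent 1 holds no $c$ in $y$ or $a$ is exhausted. In both cases she holds at least $7/3$ units of $a$. Her actual bundle is thus worth at least $7/9>2/3$ under $P_1$, contradicting strategy-proofness.
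\end{proof}

\subsection{Proof of Proposition~\ref{prop:double}}

\begin{proof}
Take types $a_1,\dots,a_5,b$, each with supply $1$ before normalization. For $k\in\{1,2,3,4\}$, let report $k$ consist of all groups $T\cup\{b\}$, where $T$ is a $k$-element subset of $\{a_1,\dots,a_5\}$, each with demand $1$. It values a bundle at the amount of $b$ plus the sum of the $k$ smallest $a$-coordinates.

Let agent 1 report $k$ and agent 2 report $k'<k$. Averaging each agent's five $a$-coordinates preserves feasibility. It strictly helps an agent unless her five coordinates are already equal, in which case it changes nothing. So in a Pareto optimal allocation, agent 1 holds some amount $s$ of every $a_j$ and some amount $t$ of $b$, with value $ks+t$. Agent 2 holds the rest. If $s<1$ and $t>0$, both gain when agent 1 receives $\varepsilon$ of every $a_j$ in return for $\kappa\varepsilon$ of $b$, where $k'<\kappa<k$. Hence $t=0$ or $s=1$.

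These allocations form a chain along which agent 1's value strictly increases and agent 2's strictly decreases, under every report. By strategy-proofness, the outcome cannot change when one agent changes her report while keeping $k'<k$. The profiles $(4,3)$, $(4,1)$ and $(2,1)$ therefore have the same outcome $(s,t)$. Envy-freeness for agent 2 at $(4,3)$ gives $3s+t\le2$, so $s\le2/3$ and $t=0$. Envy-freeness for agent 1 at $(2,1)$ then gives $s\ge3/4$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:equal}}

\begin{proof}
(a) If $\beta>3\rho_2$, then in setting (I) we have $e_k(E_k)=\beta/3>S_{a_k}$ for $k=1,2$. Otherwise we are in the arbitrary-group domain with $\beta>3\sigma$. In setting (II), $S(E_k)\ge1-\sigma>2/3$, and the left sides of \eqref{eq:obstruction} are
\[
\tfrac{\beta}{3}(1-S_{a_2}+S_{a_1})\quad\text{and}\quad\tfrac{\beta}{3}(1-S_{a_1}+S_{a_2}).
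\]
Since $\beta/3>S_{a_2}\ge S_{a_1}$, the second exceeds $S_{a_2}$, and the first exceeds
\[
S_{a_2}(1-S_{a_2}+S_{a_1})=S_{a_1}+(S_{a_2}-S_{a_1})(1-S_{a_2})\ge S_{a_1}.
\]
In both cases Lemma~\ref{lem:obstruction} applies.

(b) If at most one meta-type has several types, then $\alpha=1$ and DRF-HS has all four properties. Otherwise $\rho_1\le\rho_2\le1/2$. Use setting (I) with $n=8$, and measure $\Omega_k$ in units in which $a_k$ has supply $8$. Then $E_k=\Omega_k$ has supply at least $16$.

Let $I$ be four agents with true demand $(\{a_1\}:1)$, and let $J$ be three agents with true demand $(\{a_1\}:1,\ \{a_2\}:2)$. The last agent is a sink. Suppose that the mechanism exists, and trim its outputs. By envy-freeness, truthful utilities are equal within $I$ and within $J$. Write $T_I$ and $T_J$ for the total reported utilities of the two sets at the profile under consideration.

Let all of $J$ report $(\{a_1\}:1,\ E_2:2)$. By proportionality, every agent in $I\cup J$ has reported utility at least $1$. The supply of $a_1$ gives $T_J\le4$, so $J$ uses at most $8$ units of $\Omega_2$. If any of this came from $B_2$, then $a_2$ would not be exhausted, contrary to Claim~\ref{claim:swap}. So every member of $J$ has true utility at least $1$. By group strategy-proofness, some member of $J$, and hence every member, has utility at least $1$ at the truthful profile.

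Next let all of $I$ report $(E_1:1.3,\ \{a_2\}:1)$, with $J$ truthful. Proportionality gives reported utility at least $1$ to each member of $I$, and gives $T_J\ge3/2$. The supply of $a_2$ gives $T_I+2T_J\le8$. So the amount of $\Omega_1$ used by $I\cup J$ is
\[
1.3\,T_I+T_J\le10.4-1.6\,T_J\le8.
\]
As before, none of it comes from $B_1$. Every member of $I$ thus has true utility at least $1.3$, and the same must hold at the truthful profile.

The truthful outcome therefore uses at least $4\cdot1.3+3=8.2$ units of $a_1$, which exceeds its supply.
\end{proof}

\end{document}
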